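\documentclass[a4paper,11pt]{article}

\title{Automorphisms, rigidity and finiteness of\\ complete sets of mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
A complete set $\B$ of mutually unbiased bases (MUBs) in $\C^n$ corresponds to an orthogonal
decomposition $\D$ of $sl_n(\C)$ whose Cartan subalgebras are all closed under the adjoint
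operation, and Abdukhalikov proved that $\Aut(\D)\cong\Aut(\B)$.
We show that it suffices for more than $n/2$ of the subalgebras to be closed.
We then prove that every complete set of MUBs is rigid: the homogeneous space
$\Aut(sl_n(\C))/\Aut(\B)$ is open and closed in the space of all orthogonal decompositions.
In particular, in every dimension there are only finitely many inequivalent complete sets of MUBs,
and each can be written with algebraic coordinates.
We also determine the automorphism groups of the complete sets obtained from planar and
pseudo-planar functions.
\end{abstract}

\section{Introduction}

Two orthonormal bases of $\C^n$ are mutually unbiased if $|x^*y|^2=1/n$ whenever $x$ belongs to
the first and $y$ to the second. At most $n+1$ bases can be pairwise unbiased, and a set of this
size is called complete. Complete sets exist when $n$ is a prime power \cite{Woo}. Whether they
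exist for any other $n$ is open \cite{McN}, although computer-assisted proofs excluding $n=6$
have recently appeared \cite{Car,Ope}. The same problem had arisen in Lie theory, in the study of
orthogonal decompositions of $L=sl_n(\C)$ into Cartan subalgebras \cite{Kos}.
Boykin et al.\ \cite{Boy} identified complete sets of MUBs with those decompositions in which every
subalgebra is closed under the adjoint operation. Abdukhalikov \cite{Abd} showed that this
identification preserves automorphism groups, and used it to describe the groups of the sets
arising from symplectic spreads.

These results do not say how complete sets of MUBs lie among all orthogonal decompositions, or how
many of them there are. For $n\le5$ the complete set is unique \cite{Bri,Kos}. On the other hand,
symplectic spreads give many inequivalent sets \cite{Cal}, and their number is not bounded by any
polynomial in $n$ \cite{Kan}. Incomplete sets often come in continuous families \cite{Bri,Goy}.
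Bruzda, Goyeneche and \.{Z}yczkowski \cite{Bru} verified by computation that particular complete
sets in dimensions $4$, $8$, $9$ and $16$ are isolated. To our knowledge, it was not known whether
all complete sets are isolated, or whether their number in a given dimension is always finite.
(The rigidity properties in \cite{Mat,Nie} are of a different kind: they concern the partition
of the vectors into bases and the uniqueness of completions.)

In this paper we strengthen the theorem of \cite{Abd} in two ways. First, we weaken its
hypothesis: if more than $n/2$ subalgebras of an orthogonal decomposition $\D$ are closed under the
adjoint operation, then $\D$ comes from a complete set $\B$ and $\Aut(\D)\cong\Aut(\B)$
(Theorem~\ref{autom}). Second, we show that the group $\Aut(\B)$ describes all deformations of
$\D$ as well as its symmetries. Every decomposition near $\D$, closed under the adjoint operation
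or not, is conjugate to $\D$, and the conjugates form an open and closed subset
$\Aut(L)/\Aut(\B)$ of the space of all decompositions (Theorem~\ref{component}).
Inequivalent complete sets are separated by an explicit distance (Theorem~\ref{gap}), and there
are fewer than $7^{2n^3}$ of them (Theorem~\ref{finite}). No assumption is made on the dimension
or on the origin of the bases. The results fit together as follows:
$$
\fbox{\shortstack{More than $n/2$\\ closed subalgebras}}\longrightarrow
\fbox{\shortstack{Complete set $\B$,\\ $\Aut(\D)\cong\Aut(\B)$}}\longrightarrow
\fbox{\shortstack{No deformations,\\ finitely many classes}}
$$

We have not been able to remove the hypothesis altogether: it remains open whether every orthogonal
decomposition of $L$ is conjugate to one coming from MUBs. Section~\ref{even} shows that the
threshold $n/2$ is exact in the lemma on which our reduction rests. In Section~\ref{planar} we
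determine the automorphism groups for planar and pseudo-planar functions.

\section{Automorphism groups}

Throughout, $n\ge3$. We write $A^*=\overline{A}^t$, $\|A\|^2=\Tr(A^*A)$, and $P_x=xx^*$ for a unit
vector $x$. An orthoframe is the set of lines spanned by an orthonormal basis, and we do not
distinguish bases with the same orthoframe.

A Cartan subalgebra $H$ of $L$ consists of the traceless linear combinations of $n$ idempotents of
rank one with sum $I$. We call $H$ \emph{$*$-closed} if $H^*=H$. This happens exactly when the
idempotents are the projections $P_e$ onto the vectors of an orthonormal basis.
The Killing form is $2n\Tr(AB)$, so two Cartan subalgebras are orthogonal if and only if
$\Tr(PQ)=1/n$ for all idempotents $P$ of the first and $Q$ of the second. An orthogonal
decomposition is a set $\D=\{H_0,\dots,H_n\}$ of pairwise orthogonal Cartan subalgebras; their
direct sum is then $L$. Sets of $k$ MUBs correspond in this way to sets of $k$ pairwise orthogonal
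$*$-closed Cartan subalgebras \cite{Boy}.

The group $\Aut(L)$ is generated by the inner automorphisms $\varphi_X:A\mapsto XAX^{-1}$ and the
outer automorphism $T:A\mapsto-A^t$. The stabilizer of $\D$ in it is denoted by $\Aut(\D)$.
Let $\tau$ be complex conjugation on $\C^n$. For a complete set $\B$, the group $\Aut(\B)$ is the
stabilizer of its set of orthoframes in $PGL_n(\C)\langle\tau\rangle$.

\begin{theorem}[\cite{Abd}, Theorem 2.2]
If all members of an orthogonal decomposition $\D$ are $*$-closed and $\B$ is the corresponding
complete set of MUBs, then $\Aut(\D)\cong\Aut(\B)$.
\end{theorem}

The group $PU_n^+=PU_n\langle\tau\rangle$ embeds in $\Aut(L)$ by $X\mapsto\varphi_X$,
$\tau\mapsto T$. Under this embedding its actions on orthoframes and on $*$-closed Cartan
subalgebras agree.

\begin{lemma}
\label{unitary}
An element of $PGL_n(\C)\langle\tau\rangle$ that maps two unbiased orthoframes to orthoframes lies
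in $PU_n^+$. So does an element of $\Aut(L)$ that maps two orthogonal $*$-closed Cartan subalgebras
to $*$-closed ones.
\end{lemma}

{\em Proof}. After composing with $\tau$ or $T$, we may assume that the element is given by a
matrix $X$. Then $X^*X$ is diagonal in both bases. Its traceless part lies in two orthogonal Cartan
subalgebras, so $X^*X$ is scalar. $\Box$

\medskip

Consider $k$ MUBs $B_i$ with Cartan subalgebras $H_i$, and let $E$ be the set of their $kn$
vectors. The orthogonal projection of a matrix $Y$ onto $H_i$ is
$$\Pi_iY=\sum_{e\in B_i}\Big(e^*Ye-\frac{\Tr Y}{n}\Big)P_e .$$
Hence the orthogonal projection $\Pi=\sum\Pi_i$ onto $\bigoplus H_i$ satisfies
\begin{equation}
\label{bessel}
\|\Pi Y\|^2=\sum_{e\in E}\Big|e^*Ye-\frac{\Tr Y}{n}\Big|^2 .
\end{equation}
If the set is complete and $\Tr Y=0$, then $Y=\sum\Pi_iY$, and therefore
\begin{equation}
\label{parseval}
\sum_{e\in E}(e^*Ye)^2=\Tr(Y^2).
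\end{equation}

\begin{lemma}
\label{half}
A Cartan subalgebra orthogonal to $k>n/2$ pairwise orthogonal $*$-closed Cartan subalgebras is
itself $*$-closed.
\end{lemma}

{\em Proof}. Let $P$ be one of its idempotents. Write $P=vw^*/(w^*v)$ with unit vectors $v$, $w$,
and put $c=|w^*v|^2$. For $e\in E$ let $p_e=|e^*v|^2$ and $q_e=|e^*w|^2$. Orthogonality gives
$e^*Pe=1/n$, so $p_eq_e=c/n^2$. On each of the $k$ bases we have $\sum(p_e+q_e)=2$, and so
$$\sum_{e\in B_i}(p_e-q_e)^2=\sum_{e\in B_i}(p_e+q_e)^2-\frac{4c}{n}\ge\frac{4(1-c)}{n}.$$
Applying (\ref{bessel}) to $Y=P_v-P_w$, we obtain
$$\frac{4k(1-c)}{n}\le\|P_v-P_w\|^2=2(1-c).$$
Since $k>n/2$, this forces $c=1$. Thus $P=P_v$ is self-adjoint. $\Box$

\begin{lemma}
\label{overlap}
Let $v$, $w$ be non-proportional unit vectors, both unbiased to each of $k\ge2$ MUBs. Then
$$|w^*v|^2\le\frac{(n-k)(n-2)}{n(k-1)}.$$
\end{lemma}

{\em Proof}. Put $c=|w^*v|^2<1$. After changing the phase of $w$ and the orthonormal coordinates,
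we have $v=(a,b,0,\dots,0)^t$ and $w=(a,-b,0,\dots,0)^t$ with $a,b$ real, $a^2-b^2=\sqrt c$ and
$4a^2b^2=1-c$. Let $Y=vw^*$. Then $\Tr Y=\sqrt c$ and $|e^*Ye|=1/n$ for $e\in E$, so (\ref{bessel})
gives $\|\Pi Y\|^2=k(1-c)/n$.

The projection $\Pi$ annihilates $I$ and $P_v+P_w=2\,{\rm diag}(a^2,b^2,0,\dots,0)$, so
$\|\Pi Y\|$ is at most the distance from $Y$ to their span. The off-diagonal part of $Y$ has squared
norm $(1-c)/2$. Its diagonal part ${\rm diag}(a^2,-b^2,0,\dots,0)$ lies in the three-dimensional
space of matrices ${\rm diag}(x,y,z,\dots,z)$. In that space the orthogonal complement of $I$ and
$P_v+P_w$ is spanned by
$$\nu={\rm diag}\Big(b^2,-a^2,\frac{\sqrt c}{n-2},\dots,\frac{\sqrt c}{n-2}\Big).$$
We have $\Tr(Y\nu)=(1-c)/2$ and $\|\nu\|^2=(n-2+cn)/(2(n-2))$. Therefore
$$\frac{k(1-c)}{n}\le\frac{1-c}{2}+\frac{(1-c)^2(n-2)}{2(n-2+cn)}
=\frac{(1-c)(n-2+c)}{n-2+cn},$$
which rearranges to $n(k-1)c\le(n-k)(n-2)$. $\Box$

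\medskip

The bound is less than $1$ exactly when $k>n/2$. Since projective space is compact, we get

\begin{corollary}
\label{lines}
Only finitely many lines are unbiased to a given set of more than $n/2$ MUBs.
\end{corollary}

\begin{theorem}
\label{autom}
Let $\D$ be an orthogonal decomposition of $sl_n(\C)$ in which more than $n/2$ members are
$*$-closed.

1. All members of $\D$ are $*$-closed, so $\D$ corresponds to a complete set $\B$ of MUBs.

2. $\Aut(\D)$ and $\Aut(\B)$ are the same finite subgroup of $PU_n^+$.

3. Let $d\ge1$ and $d(d-1)<n$. Then every Cartan subalgebra orthogonal to $n+1-d$ members of $\D$
belongs to $\D$. Consequently, an automorphism of $L$ that maps $n+1-d$ members of $\D$ into an
orthogonal decomposition $\D'$ maps $\D$ onto $\D'$. In particular, for $\D'=\D$ it lies in
$\Aut(\B)$.
\end{theorem}

{\em Proof}. 1. This follows from Lemma \ref{half}.

2. By Lemma \ref{unitary} both groups lie in $PU_n^+$, where they are the stabilizers of
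corresponding objects. The group permutes the $n(n+1)$ lines of $\B$, and a matrix fixing all these
lines is scalar. So the group is finite.

3. Put $k=n+1-d$. Then $k>n/2$ and $k\ge2$. By Lemma \ref{half}, the given Cartan subalgebra
comes from an orthonormal basis unbiased to $k$ bases of $\B$. Let $v$ be a vector of this basis,
and suppose that it is proportional to none of the $dn$ vectors $x$ of the other $d$ bases. Put
$p_x=|x^*v|^2$. Then $\sum p_x=d$, and (\ref{parseval}) for $Y=P_v-I/n$ gives
$\sum p_x^2=1+(d-1)/n$. Lemma \ref{overlap} applies to each pair $v$, $x$, so
$$\frac{n+d-1}{n}\le d\max p_x\le\frac{d(d-1)(n-2)}{n(n-d)}.$$
As $(n+d-1)(n-d)=n(n-1)-d(d-1)$, this says that $n\le d(d-1)$, a contradiction.
Thus every $v$ spans a line of $\B$. These lines are pairwise orthogonal, so they form one of the
orthoframes of $\B$.

Finally, if $\varphi$ maps $k$ members of $\D$ into $\D'$, then the other members of
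$\varphi^{-1}(\D')$ are orthogonal to these $k$. Hence $\varphi^{-1}(\D')=\D$. $\Box$

\medskip

{\bf Remark 1}. For $*$-closed subalgebras and $d\le\sqrt n$, part 3 is due to Nietert, Szil\'agyi
and Weiner \cite{Nie}, who proved it as an analogue of Bruck's uniqueness theorem for nets.
What is added here is that the subalgebra need not be $*$-closed, together with a slightly larger
range of $d$.

\section{Rigidity of complete sets of MUBs}

In this section $\B=\{B_0,\dots,B_n\}$ is an arbitrary complete set of MUBs, $\D=\{H_0,\dots,H_n\}$
is the corresponding decomposition, and $\Omega$ is the set of ordered pairs $(e,f)$ of vectors from
different bases of $\B$. Let
$$\mathcal{S}=\Big\{(X_0,\dots,X_n)\in L^{n+1}\ \Big|\ e^*X_ie=0\mbox{ for all $i$ and }e\in B_i,\quad
\sum_iX_i=0\Big\}.$$
One should think of $X_i$ as an infinitesimal motion of $B_i$. The two conditions remove the changes
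of phase and the common motion of all bases. For $(X_i)\in\mathcal{S}$ and $(e,f)\in\Omega$ with
$e\in B_i$, define
$$z(e,f)=(f^*X_ie)(e^*f),\qquad s(e,f)=z(e,f)+z(f,e).$$
If the $X_i$ are Hermitian and $f\in B_j$, then $\overline{z(f,e)}=(f^*X_je)(e^*f)$, so that
\begin{equation}
\label{imag}
\im\big((f^*(X_i-X_j)e)(e^*f)\big)=\im s(e,f).
\end{equation}
All results of this section rest on the following identity.

\begin{lemma}
\label{identity}
For $(X_i)\in\mathcal{S}$ we have
$$\sum_{\Omega}s(e,f)^2=-\frac2n\sum_i\Tr(X_i^2).$$
In particular, if the $X_i$ are Hermitian, then
\begin{equation}
\label{lower}
\sum_{\Omega}\big(\im s(e,f)\big)^2\ge\frac2n\sum_i\|X_i\|^2 .
\end{equation}
\end{lemma}

{\em Proof}. Fix $e\in B_i$ and let $Y=X_iee^*$. Since $e^*X_ie=0$, we have $\Tr Y=0$, $Y^2=0$, and
$f^*Yf=0$ for all $f\in B_i$. For $f$ in any other basis, $f^*Yf=z(e,f)$. So (\ref{parseval}) gives
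$\sum_fz(e,f)^2=0$, and hence
$$\sum_\Omega z(e,f)^2=0.$$
For $e\in B_i$ and $f\in B_j$, unbiasedness gives $z(e,f)z(f,e)=\frac1n(e^*X_jf)(f^*X_ie)$.
Summing, and using $\sum X_i=0$, we find
$$\sum_\Omega z(e,f)z(f,e)=\frac1n\sum_{i\ne j}\Tr(X_jX_i)=-\frac1n\sum_i\Tr(X_i^2).$$
The identity follows by expanding $s(e,f)^2$. Its real part gives (\ref{lower}), because
$\re(s^2)\ge-(\im s)^2$. $\Box$

\medskip

Let $\mathcal{C}$ be the variety of Cartan subalgebras of $L$. It is a homogeneous space of
$\Inn(L)\cong PSL_n(\C)$ with tangent space $L/H$ at $H$. The ordered orthogonal decompositions form
a closed subvariety $\mathcal{O}$ of $\mathcal{C}^{n+1}$, and we give the set of unordered
decompositions the quotient topology. The passage from infinitesimal to local rigidity in the next
proof is the standard one, going back to Weil \cite{Weil}.

\begin{theorem}
\label{component}
The $\Inn(L)$-orbit of $(H_0,\dots,H_n)$ is a connected component of $\mathcal{O}$.
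Hence the conjugates of $\D$ form an open and closed subset, isomorphic to $\Aut(L)/\Aut(\B)$, of
the space of all orthogonal decompositions of $L$.
\end{theorem}

{\em Proof}. Consider the map $L\times\mathcal{S}\to\mathcal{C}^{n+1}$ whose $i$th coordinate is
$H_i$ conjugated by $\exp(X)\exp(X_i)$. Identifying $L/H_i$ with $H_i^\perp$, its differential at
the origin is
$$(X,(X_i))\mapsto(X-\Pi_iX+X_i)_i .$$
This is bijective: since $\sum_i(X-\Pi_iX)=nX$, the only preimage of $(Y_i)$ is given by
$X=\frac1n\sum Y_i$ and $X_i=Y_i-X+\Pi_iX$. So our map is a local isomorphism of complex manifolds.

In these coordinates $\mathcal{O}$ is defined by the equations
$$\Tr\big(\exp(X_i)P_e\exp(-X_i)\exp(X_j)P_f\exp(-X_j)\big)=\frac1n,\qquad
e\in B_i,\ f\in B_j,\ i\ne j,$$
which do not involve $X$. Their linear parts are
$$\ell_{e,f}=\Tr([X_i-X_j,P_e]P_f).$$
If the $X_i$ are Hermitian, then $\ell_{e,f}=2\ii\im s(e,f)$ by (\ref{imag}). In general write
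$X_i=X_i'+\ii X_i''$ with Hermitian $X_i'$, $X_i''$. Both $(X_i')$ and $(X_i'')$ lie in
$\mathcal{S}$. The forms $\ell_{e,f}$ are complex linear and take purely imaginary values on
Hermitian tuples. So if they all vanish on $(X_i)$, they vanish on $(X_i')$ and on $(X_i'')$, and
(\ref{lower}) gives $X_i'=X_i''=0$. Thus the equations have injective differential on
$\mathcal{S}$, and $0$ is an isolated solution. Therefore the orbit contains a neighbourhood of
$(H_0,\dots,H_n)$ in $\mathcal{O}$, and so it is open.

The stabilizer of any point $(H_0',\dots,H_n')$ of $\mathcal{O}$ has Lie algebra contained in
$H_0'\cap H_1'=0$, because Cartan subalgebras are self-normalizing. So all orbits of the algebraic
group $\Inn(L)$ on $\mathcal{O}$ have the same dimension, and hence all are closed. They are also
connected, which proves the first statement. The second follows from it and from Theorem
\ref{autom}. $\Box$

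\medskip

For two complete sets of MUBs the same identity gives an explicit radius.

\begin{theorem}
\label{gap}
Let $\B'$ be another complete set of MUBs, and let $e\mapsto e'$ be a bijection from the vectors of
$\B$ to those of $\B'$ that takes bases to bases. If
$$\sum_e\|e'-e\|^2\le\frac{1}{6n^2},$$
then there is a unitary matrix that maps $\C e$ to $\C e'$ for every $e$.
\end{theorem}

{\em Proof}. Replace the vectors $e'$ by $\lambda_eUe'$, where the unitary matrix $U$ and the phases
$\lambda_e$ are chosen to minimize $\delta^2=\sum\|e'-e\|^2$. We must show that $\delta=0$.

Let $U_i$ be the unitary matrix with $U_ie=e'$ for $e\in B_i$. Put $Z_i=U_i-I$ and
$\delta_i=\|Z_i\|$, so that $\delta^2=\sum\delta_i^2$. Write $Z_i=\ii X_i-C_i$ with $X_i$, $C_i$
Hermitian. Then $C_i=\frac12Z_i^*Z_i$, and so
$$\|C_i\|\le\frac{\delta_i^2}{2},\qquad
\|X_i\|^2=\delta_i^2-\|C_i\|^2\ge\delta_i^2\Big(1-\frac{\delta^2}{4}\Big).$$
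Our choice maximizes $\re\Tr\sum U_i$. Varying $U$ gives $\sum X_i=0$, and varying $\lambda_e$ gives
$e^*X_ie=0$ for $e\in B_i$. Thus $(X_i)\in\mathcal{S}$.

Fix $i\ne j$ and put
$$Y=U_j^*U_i-I=\ii(X_i-X_j)+Q,\qquad Q=Z_j^*Z_i-C_i-C_j .$$
Then $\|Y\|=\|Z_i-Z_j\|\le\delta_i+\delta_j$ and $\|Q\|\le\frac12(\delta_i+\delta_j)^2$.
For $e\in B_i$ and $f\in B_j$, unbiasedness of $\B'$ means that $|f^*e+f^*Ye|=|f^*e|$.
By (\ref{imag}) this can be written as
$$\im s(e,f)=\frac12|f^*Ye|^2+\re\big((f^*Qe)(e^*f)\big).$$
Since $n\ge3$, it follows that
\begin{eqnarray*}
\sum_{e\in B_i,\,f\in B_j}\big(\im s(e,f)\big)^2
&\le&\Big(\frac{\|Y\|^2}{2}+\frac{\|Q\|}{\sqrt n}\Big)^2\\
&\le&\frac14\Big(1+\frac1{\sqrt3}\Big)^2(\delta_i+\delta_j)^4\ \le\ 5(\delta_i^4+\delta_j^4).
\end{eqnarray*}
Summing over ordered pairs $i\ne j$ and using (\ref{lower}), we get
$$\frac2n\,\delta^2\Big(1-\frac{\delta^2}{4}\Big)\le10n\delta^4 .$$
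If $\delta\ne0$, then $\delta^2\ge1/(5n^2+\frac14)>1/(6n^2)$, a contradiction. $\Box$

\begin{theorem}
\label{finite}
Up to unitary equivalence there are only finitely many complete sets of MUBs in $\C^n$, and their
number is less than $7^{2n^3}$. Each is equivalent to a set whose vectors have algebraic
coordinates.
\end{theorem}

{\em Proof}. Every complete set is equivalent to one containing the standard basis. The other $n$
bases are then described by a point of a real algebraic set $\mathcal{U}\subset\mathbb{R}^{2n^3}$,
defined by polynomials of degree at most $4$ with rational coefficients. By Theorem \ref{gap} each
equivalence class is open in $\mathcal{U}$, and hence is a union of connected components.

By Milnor's theorem \cite{Mil}, a subset of $\mathbb{R}^m$ defined by polynomial equations of degree
at most $t$ has at most $t(2t-1)^{m-1}$ connected components. This gives the bound. By the
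Tarski--Seidenberg principle \cite{Boc}, points with real algebraic coordinates are dense in
$\mathcal{U}$, so every class contains one. $\Box$

\medskip

{\bf Remark 2}. Weiner \cite{Wei} proved that any $n$ MUBs in $\C^n$ extend to a complete set.
So there are also only finitely many inequivalent sets of $n$ MUBs. This fails in general for $n-1$
bases, since there are continuous families of triples in $\C^4$ \cite{Bri}.

\medskip

{\bf Remark 3}. By Theorems \ref{component} and \ref{finite}, the decompositions conjugate to
those coming from MUBs fill finitely many connected components of $\mathcal{O}$. We do not know
whether $\mathcal{O}$ has any other components. If it has none, then Theorem \ref{autom} applies to
every orthogonal decomposition after conjugation. Lemma \ref{identity} has an analogue for any
decomposition, but to deduce rigidity from it we needed the adjoint operation.

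\section{Symplectic spreads in even characteristic}
\label{even}

In this section we show that the threshold $n/2$ in Lemma \ref{half} and Corollary \ref{lines} is
exact whenever $n=2^r$.

Let $W=\mathbb{F}_2^{2r}$ carry a non-degenerate alternating form, and let $D_u$, $u\in W$, be the
generalized Pauli matrices. They are pairwise orthogonal for the trace form and satisfy
$$D_uD_v=\pm D_{u+v},\qquad D_uD_v=(-1)^{\langle u,v\rangle}D_vD_u .$$
A symplectic spread $\{W_0,\dots,W_n\}$ is a partition of the nonzero vectors of $W$ by maximal
totally isotropic subspaces. It gives the orthogonal decomposition with $*$-closed members
$H_i=\langle D_u\mid 0\ne u\in W_i\rangle$ \cite{Abd,Kos}. Fix a nonzero $t\in W_0$, and let $D$ be
a Hermitian multiple of $D_t$ with $D^2=I$. For $\lambda\in\C$ put
$$H(\lambda)=\exp(\lambda D)H_1\exp(-\lambda D).$$

\begin{proposition}
There are $n/2$ subalgebras $H_i$ orthogonal to all $H(\lambda)$. For real $\lambda\ne0$ the Cartan
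subalgebra $H(\lambda)$ is not $*$-closed. Infinitely many lines are unbiased to the corresponding
$n/2$ bases.
\end{proposition}

{\em Proof}. Let $u\in W_1$. Conjugation by $\exp(\lambda D)$ fixes $D_u$ if
$\langle u,t\rangle=0$, and otherwise maps it into the span of $D_u$ and $D_{u+t}$. Since
$t\notin W_1=W_1^\perp$, the second case occurs for exactly $n/2$ vectors $u$. So $H(\lambda)$ lies
in the sum of $H_1$ and at most $n/2$ other $H_i$, chosen independently of $\lambda$. It is
orthogonal to all remaining $H_i$, of which there are at least $n/2$.

Let $e\in B_1$. Then $De$ is a common eigenvector of $H_1$. It is orthogonal to $e$, because $D$
anticommutes with some $D_u\in H_1$. For real $\lambda\ne0$, the eigenvectors $\exp(\lambda D)e$
and $\exp(\lambda D)De$ of $H(\lambda)$ have inner product $\sinh2\lambda\ne0$, so $H(\lambda)$ is
not $*$-closed. For $\lambda=\ii\theta$ with $\theta$ real, $H(\lambda)$ is $*$-closed, and the
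vectors $(\cos\theta)e+\ii(\sin\theta)De$ span infinitely many lines unbiased to the $n/2$ bases.
$\Box$

\section{Planar and pseudo-planar functions and MUBs}
\label{planar}

For sets arising from symplectic spreads, $\Aut(\B)$ is an extension of the automorphism group of
the spread \cite{Abd,Kos}. In this section we treat the constructions from planar and pseudo-planar
functions, which need not come from spreads.

Let $G$ be an abelian group of order $n^2$ with a subgroup $N$ of order $n$. An $n$-subset $R$ of
$G$ is a relative difference set if the differences of its distinct elements cover $G\setminus N$
exactly once. Index the standard basis $B_\infty$ of $\C^n$ by $R$, and for a character
$\chi\in\widehat G$ put
$$b_\chi=\frac1{\sqrt n}\sum_{r\in R}\chi(r)e_r .$$
By \cite[Theorem 4.1]{God}, the vectors $b_\chi$ with $\chi$ in a fixed coset of $N^\perp$ form an
orthonormal basis, and these $n$ bases together with $B_\infty$ form a complete set $\B_R$.

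A planar function $f$ on a field $F$ of odd order gives the set $R=\{(x,f(x))\}$ in $F\times F$.
A pseudo-planar function gives the set $R=\{\hat x^2+2f(\hat x)\}$ in the Galois ring of
characteristic $4$, where $\hat x$ is the Teichm\"uller lift \cite{Zho}. The resulting complete
sets are those of \cite{Roy} and of \cite[Theorem 5.1]{Abd}. Kantor \cite{Kan} pointed out the action of $\widehat G$ in the
planar case, and observed that the Coulter--Matthews functions give sets not arising from spreads.

Let $\Aff(R)$ be the group of maps $x\mapsto\alpha(x)+g$, with $\alpha\in\Aut(G)$ and $g\in G$, that
preserve $R$. It acts faithfully on $R$, since the differences of $R$ generate $G$.

\begin{theorem}
Let $R\subset G$ and $R'\subset G'$ be relative difference sets as above.

1. The sets $\B_R$ and $\B_{R'}$ are equivalent if and only if $\alpha(R)+g=R'$ for some isomorphism
$\alpha:G\to G'$ and some $g\in G'$.

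2. Either $\B_R$ comes from a symplectic spread whose plane is Desarguesian, or
$$\Aut(\B_R)\cong\widehat G\rtimes(\Aff(R)\times\mathbb{Z}_2).$$
\end{theorem}

{\em Proof}. For a basis $B$ of $\B_R$, let $T_B$ be the group of linear elements of $\Aut(\B_R)$
fixing each line of $B$. It acts semiregularly on the other $n^2$ lines, since their vectors have no
zero coordinate with respect to $B$. The matrices ${\rm diag}(\chi(r))$ permute the lines
$\C b_\chi$ regularly, so $T_{B_\infty}=\widehat G$. Note also that $\tau$ preserves $\B_R$.

1. Let $\psi$ be an equivalence taking $B_\infty$ to $B_\infty'$. After composing with $\tau$ if
necessary, and with an element of $\widehat{G'}$, we may assume that $\psi$ is linear and preserves
the line of the all-one vector. Then $\psi$ is the permutation matrix of a bijection $\pi:R\to R'$.
It conjugates $\widehat G$ onto $\widehat{G'}$. By duality there is an isomorphism $\alpha:G\to G'$
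such that $\chi'(\pi(r)-\alpha(r))$ is independent of $r$ for every $\chi'\in\widehat{G'}$. Hence
$\pi(r)=\alpha(r)+g$ for some $g$. Conversely, if $\alpha(R)+g=R'$, then $\alpha(N)=N'$, and the
corresponding permutation matrix is an equivalence.

If an equivalence $\psi$ does not take $B_\infty$ to $B_\infty'$, then $\widehat{G'}$ and
$\psi\widehat G\psi^{-1}$ fix different bases of $\B_{R'}$, and each is transitive on the other $n$
bases. So $\Aut(\B_{R'})$ is transitive on the bases, and we can reduce to the previous case.

2. For $R'=R$, the argument above shows that the stabilizer of $B_\infty$ is
$\widehat G\rtimes(\Aff(R)\times\langle\tau\rangle)$. Suppose that it is not the whole group. Then
$\Aut(\B_R)$ is transitive on the bases. Let $\Gamma$ be the group of linear elements fixing every
orthoframe, and put $A_B=T_B\cap\Gamma$. Each $A_B$ is conjugate to $A_{B_\infty}=N^\perp$. So it
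has order $n$, and since $R$ is a transversal of $N$, its matrices span all matrices diagonal in $B$.

The $A_B$ are abelian normal subgroups of $\Gamma$ with pairwise trivial intersections, so they
generate an abelian subgroup $A$ of $PU_n$. The matrices of $A$ span all $n\times n$ matrices,
because the products $P_eP_f$ for two unbiased bases do. Hence for every non-scalar matrix $X$ of
$A$ there is a matrix $Y$ of $A$ with $YXY^{-1}=\mu X$, $\mu\ne1$. So $\Tr X=0$. Distinct elements of $A$ are
therefore orthogonal, and $|A|\le n^2$. It follows that $|A|=n^2$ and that the $n+1$ subgroups
$A_B$ partition $A$.

By Andr\'e's theorem \cite{Dem}, $A$ is elementary abelian and the $A_B$ form a spread.
Commutators of matrices define a non-degenerate alternating form on $A$, for which this spread is
symplectic. An irreducible projective representation of $A$ is determined by its commutator form.
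So $A$ is conjugate to the group of generalized Pauli matrices, and $\B_R$ comes from this spread.

Finally, $T_B$ preserves the form and centralizes $A_B=A_B^\perp$, so it acts trivially on $A/A_B$.
It is transitive on the other members of the spread, so it induces a full group of shears with axis
$A_B$. Thus every point at infinity of the translation plane is a translation point. A finite
projective plane with two translation points is Desarguesian, by the theorems of Skornyakov--San
Soucie and Artin--Zorn \cite[Chapter VI]{Hug}. $\Box$

\begin{thebibliography}{99}

\bibitem{Abd}
K. Abdukhalikov,
Symplectic spreads, planar functions and mutually unbiased bases,
J. Algebraic Combin. 41, 1055--1077 (2015); arXiv:1306.3478.

\bibitem{Boc}
J. Bochnak, M. Coste and M.-F. Roy,
Real algebraic geometry, Springer, Berlin (1998).

\bibitem{Boy}
P. O. Boykin, M. Sitharam, Pham Huu Tiep and P. Wocjan,
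Mutually unbiased bases and orthogonal decompositions of Lie algebras,
Quantum Inf. Comput. 7, 371--382 (2007).

\bibitem{Bri}
S. Brierley, S. Weigert and I. Bengtsson,
All mutually unbiased bases in dimensions two to five,
Quantum Inf. Comput. 10, 803--820 (2010).

\bibitem{Bru}
W. Bruzda, D. Goyeneche and K. \.{Z}yczkowski,
Quantum measurements with prescribed symmetry,
Phys. Rev. A 96, 022105 (2017).

\bibitem{Cal}
A. R. Calderbank, P. J. Cameron, W. M. Kantor and J. J. Seidel,
$\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets,
Proc. London Math. Soc. (3) 75, 436--480 (1997).

\bibitem{Car}
M. C\'ardenes Wuttig and J. Tindall,
Using topology to reveal all mutually unbiased bases in dimension six,
arXiv:2611.06917.

\bibitem{Dem}
P. Dembowski,
Finite geometries, Springer, Berlin (1968).

\bibitem{God}
C. Godsil and A. Roy,
Equiangular lines, mutually unbiased bases, and spin models,
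European J. Combin. 30, 246--262 (2009).

\bibitem{Goy}
D. Goyeneche and S. G\'omez,
Mutually unbiased bases with free parameters,
Phys. Rev. A 92, 062325 (2015).

\bibitem{Hug}
D. R. Hughes and F. C. Piper,
Projective planes, Springer, New York (1973).

\bibitem{Kan}
W. M. Kantor,
MUBs inequivalence and affine planes,
J. Math. Phys. 53, 032204 (2012).

\bibitem{Kos}
A. I. Kostrikin and Pham Huu Tiep,
Orthogonal decompositions and integral lattices,
Walter de Gruyter, Berlin (1994).

\bibitem{Mat}
M. Matolcsi and M. Weiner,
A rigidity property of complete systems of mutually unbiased bases,
arXiv:2112.00090.

\bibitem{McN}
D. McNulty and S. Weigert,
Mutually unbiased bases in composite dimensions -- a review,
arXiv:2410.23997.

\bibitem{Mil}
J. Milnor,
On the Betti numbers of real varieties,
Proc. Amer. Math. Soc. 15, 275--280 (1964).

\bibitem{Nie}
S. Nietert, Zs. Szil\'agyi and M. Weiner,
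Rigidity and a common framework for mutually unbiased bases and $k$-nets,
arXiv:1907.02469.

\bibitem{Ope}
OpenAI,
The maximum number of mutually unbiased bases in dimension six,
preprint, github.com/openai/math (2026).

\bibitem{Roy}
A. Roy and A. J. Scott,
Weighted complex projective 2-designs from bases: optimal state determination by orthogonal
measurements,
J. Math. Phys. 48, 072110 (2007).

\bibitem{Weil}
A. Weil,
Remarks on the cohomology of groups,
Ann. of Math. (2) 80, 149--157 (1964).

\bibitem{Wei}
M. Weiner,
A gap for the maximum number of mutually unbiased bases,
Proc. Amer. Math. Soc. 141, 1963--1969 (2013).

\bibitem{Woo}
W. K. Wootters and B. D. Fields,
Optimal state-determination by mutually unbiased measurements,
Ann. Physics 191, 363--381 (1989).

\bibitem{Zho}
Y. Zhou,
$(2^n,2^n,2^n,1)$-relative difference sets and their representations,
J. Combin. Designs 21, 563--584 (2013).

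\end{thebibliography}
\end{document}
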